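\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\Lie}{\mathcal L}

\title{Shape dynamics without instantaneous signals is general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koslowski showed that infinitesimal matter fluctuations in shape dynamics experience the spacetime geometry of general relativity (GR). His derivation takes the gravitational Hamiltonian from GR, and leaves it as a postulate that all species experience the same geometry. I derive both inputs from the absence of instantaneous signals. I consider shape dynamics Hamiltonians that contain an arbitrary analytic, nondegenerate function of the metric momentum and the spatial curvature, and a matter density with any finite number of spatial derivatives. Scalar fields serve as clocks, rods and a transmitter, with their backreaction fully included. All these theories are consistent and possess an experienced geometry. I prove that this geometry is free of instantaneous influences if and only if the gravitational part is Einstein's, up to a two-parameter canonical transformation, and matter obeys the Dirac--Schwinger condition of local Lorentz invariance. In every other case a bit stored in one region changes the geometry of any distant region without delay. The proof does not assume that the scalar constraints are first class, and it does not expand in Newton's constant or around a special background.
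\end{abstract}

\section{Introduction}

A theory with a preferred simultaneity has to explain why this simultaneity cannot be used to send messages. The question is pressing for shape dynamics \cite{GGK}. Its Hamiltonian is found by solving an elliptic equation on the whole of space, so the evolution at each point depends on the state at all other points.

Electrodynamics in Coulomb gauge illustrates the issue. Its Hamiltonian contains an instantaneous interaction, whose effect on distant observers is cancelled by the transverse field. If one changes the coefficient of the Coulomb term, the dynamical system remains consistent, but the cancellation fails. The absence of signals thus fixes something that consistency leaves open.

Shape dynamics leaves much more open. Koslowski \cite{Kos}, building on \cite{GK}, obtained spacetime as the geometry experienced by a scalar fluctuation in the limit of vanishing amplitude and infinitesimal time steps. He used the Lichnerowicz--York equation of GR, and he proposed as a postulate that the experienced geometry is the same for all species. However, one can alter that equation almost at will without losing the gauge symmetries of shape dynamics (see \cite{OSY,ALM} for related constructions). Gryb \cite{Gryb} asked for a principle that selects the Hamiltonian without reference to GR, and for the relation between its nonlocality and causal structure.

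The familiar canonical derivations of GR do not settle this question. Hojman, Kucha\v r and Teitelboim \cite{HKT} assume the algebra of hypersurface deformations, as does the recent reconstruction \cite{Cui}. The derivations of a universal light cone in \cite{RWR,AM} and the rigidity results \cite{Gomes,GS} require the scalar constraints to close, which shape dynamics does not need. Khoury, Miller and Tolley \cite{KMT} give evidence for uniqueness within an effective field theory of gravitons. The closest work is that of Hertzberg, Litterer and Sandora \cite{HS,HLS,HL}, to whom the idea of deriving boost invariance from the absence of instantaneous gravitational signals is due. They establish it at leading order, for tree-level graviton exchange on flat space.

In this paper I prove a nonlinear statement of this kind for shape dynamics. Section \ref{sec:family} defines an infinite-dimensional family of theories, and section \ref{sec:geometry} obtains their experienced geometry without the test-field limit. In section \ref{sec:signals} I construct a transmitter and show that any failure of the scalar constraints to close can be turned into a signal (Theorem \ref{thm:signal}). In section \ref{sec:GR} I determine all members of the family that do not signal (Theorem \ref{thm:main}). They are precisely GR with universally coupled matter.

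\section{A family of relational dynamical systems}\label{sec:family}

Let $\Sigma$ be a compact connected three-manifold without boundary. The canonical variables, collectively $z$, are the metric $g_{ab}$, its momentum density $\pi^{ab}=\sqrt g\,p^{ab}$, and matter fields with their momentum densities. All fields are smooth, and neighborhoods refer to the $C^\infty$ topology. I write $G_{ab}$ for the Einstein tensor of $g$, which contains the full spatial curvature. Adjoints refer to $dv=\sqrt g\,d^3x$.

I replace the scalar constraint of GR by
\begin{equation}\label{eq:S}
 S=\sqrt g\,F(p,G)+h+h_{\rm app},\qquad S(u)=\int_\Sigma u\,S\,d^3x ,
\end{equation}
with the following assumptions.
\begin{enumerate}
\item $F$ is a rotation invariant, real analytic function of the components of $p$ and $G$ in an orthonormal frame, defined on a connected open set. Its Hessian $F_{pp}$ is not everywhere degenerate.
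\item $h$ is a scalar density built covariantly from $g$ with at most two derivatives, and from tensor fields $\phi^I$ and their momenta $\varpi_I$ with finitely many derivatives.\footnote{Source-free Maxwell fields are included by using their divergence-free electric and magnetic densities as variables.} It is real analytic on a connected open set of these arguments. This set contains the configurations with vanishing matter, where $h=0$.
\item The \emph{apparatus} consists of further scalar fields $\psi$: a clock $T$, six rods $X^i$ and a register $\chi$. With momentum densities $\varpi_\psi=\sqrt g\,p_\psi$,
\begin{equation}\label{eq:app}
 h_{\rm app}=\sqrt g\,\Big(\frac12\sum_\psi\big(p_\psi^2+|\nabla\psi|^2\big)+\lambda\,\chi\,T^k\Big).
\end{equation}
The constant $\lambda\neq0$ and the integer $k\ge1$ are fixed but arbitrary.
\end{enumerate}
The unit speed in (\ref{eq:app}) is a normalization, since a common speed of these fields is removed by rescaling them and $S$. No relation between this speed and $F$ or $h$ is assumed.

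The gauge generators are the usual generator $H(\xi)$ of spatial diffeomorphisms, $\{z,H(\xi)\}=\Lie_\xi z$, and
\begin{equation}
 Q(\rho)=\int_\Sigma\rho\,g_{ab}\sigma^{ab}\,d^3x,\qquad \sigma^{ab}:=\pi^{ab}-\tfrac12\tau\sqrt g\,g^{ab},
\end{equation}
where $\tau$ is York time. The pair $(g,\sigma)$ is canonical, and $Q$ generates $(g,\sigma)\to(e^\rho g,e^{-\rho}\sigma)$. I define an operator $P$, of order at most two, by
\begin{equation}
 \{S,Q(\rho)\}=-\sqrt g\,P\rho .
\end{equation}
A \emph{state} is a solution of $S=H=Q=0$ at some York time. It is \emph{regular} if $P$ is an invertible elliptic operator of second order and the solution of
\begin{equation}\label{eq:lapse}
 P^*N=\tfrac32
\end{equation}
is positive. Regularity is an open condition. The last assumption is
\begin{enumerate}\setcounter{enumi}{3}
\item The theory has a regular state in which the apparatus fields and their momenta vanish.
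\end{enumerate}

The generalized Lichnerowicz--York equation is $S[\Omega^4g,\Omega^{-4}\sigma,\dots]=0$. Near a regular state the implicit function theorem provides a unique solution $\Omega$ close to $1$, and
\begin{equation}
 H_{SD}=\int_\Sigma\Omega^6\,dv
\end{equation}
is invariant under $H$ and $Q$. Every choice of $F$ and $h$ thus defines a shape dynamics, whether or not the $S(u)$ close under Poisson brackets.

The theory of \cite{Kos} has $F=p\cdot p-\frac12(\tr p)^2-R+2\Lambda$. Here assumption 4 holds for every $h$. Indeed, take vanishing matter, $\sigma=0$ and a metric of constant scalar curvature $R=2\Lambda-\frac38\tau^2<0$, which exists on every $\Sigma$. Then $P=-2\Delta+\frac38\tau^2-2\Lambda$.

\section{Fields of finite strength experience spacetime}\label{sec:geometry}

\subsection{Exact equations of motion}

I use the gauge $\Omega=1$ with vanishing shift. Varying the Lichnerowicz--York equation gives $\delta S=4\sqrt g\,P\,\delta\Omega$. With $V=\int dv$ and (\ref{eq:lapse}),
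\[
 \delta H_{SD}=\delta V+6\int_\Sigma\delta\Omega\,dv=\delta V+\int_\Sigma N\,\delta S\,d^3x .
\]
The term $\delta V$ contributes $-\frac12\sqrt g\,g^{ab}$ to $\dot\sigma^{ab}$, which cancels the explicit time dependence when one returns from $\sigma$ to $\pi$. Hence
\begin{equation}\label{eq:eom}
 \dot z=\{z,S(N)+Q(\rho)\},
\end{equation}
where the smearings are held fixed in the bracket and $\rho$ maintains the gauge.

To find $\rho$, I define the \emph{defect} $\cD$ by
\begin{equation}\label{eq:defect}
 \{S(u),S(v)\}=H(u\nabla v-v\nabla u)+\int_\Sigma u\,(\cD v)\,dv .
\end{equation}
It is a differential operator with $\cD^*=-\cD$, whose coefficients are local functions of $z$. It does not contain the apparatus, for two reasons. The bracket of $h_{\rm app}$ with itself is the apparatus part of the $H$-term. The cross terms cancel, because $h_{\rm app}$ has no derivatives of $g$ and $S$ has no derivatives of $\pi$. Preservation of $S=0$ now reads
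\begin{equation}\label{eq:rho}
 P\rho=\cD N .
\end{equation}

For general $F$ and $h$ the Cauchy problem need not be well posed. However, equations (\ref{eq:lapse}), (\ref{eq:eom}) and (\ref{eq:rho}) determine all time derivatives at a regular state recursively. I call the resulting formal power series in $t=\tau-\tau_0$ the \emph{history} of the state. The constraints hold to all orders, because they obey a homogeneous linear system. Every smooth solution has the history of its initial state as its Taylor series.

\subsection{The experienced geometry}

Suppose that a scalar $\varphi$ enters $S$ through $\frac12\sqrt g\,(p_\varphi^2+|\nabla\varphi|^2+m^2\varphi^2)$. Since $Q$ does not act on matter, (\ref{eq:eom}) gives $\dot\varphi=Np_\varphi$ and $\dot\varpi_\varphi=\sqrt g\,(\nabla_a(N\nabla^a\varphi)-Nm^2\varphi)$. This is the equation $\Box_{\mathbf g}\varphi=m^2\varphi$ for
\begin{equation}\label{eq:metric}
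 \mathbf g=-N^2d\tau^2+g_{ab}\,dx^adx^b .
\end{equation}
It holds at any amplitude and for as long as a solution stays regular. The apparatus fields likewise obey covariant wave equations in $\mathbf g$. For $m\ne0$ the test solutions determine $\mathbf g$: their Taylor coefficients up to second order at an event fill a hyperplane, which fixes the wave operator up to a factor, and the mass fixes that factor.

For Einstein's $F$ and vanishing amplitude, (\ref{eq:metric}) is the line element of \cite{Kos}. For Einstein's $F$ and standard matter, the exact statement is part of the equivalence shown in \cite{GK}. In general, $\mathbf g$ does not solve Einstein's equations. The extrinsic curvature of its slices is
\begin{equation}\label{eq:K}
 \cK_{ab}:=\frac{\dot g_{ab}}{2N}=K_{ab}+\tfrac12w\,g_{ab},\qquad K_{ab}:=\frac12\frac{\partial F}{\partial p^{ab}},\qquad w:=\frac\rho N .
\end{equation}
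Here $K$ is a local function of the state, whereas $N$ and $w$ depend on the entire universe.

\subsection{Comparing two histories}

A distant change of the lapse need not be observable, since it may only relabel events. I therefore say that two histories \emph{agree in} an open set $B\subset\Sigma$ if their metrics (\ref{eq:metric}) are related over $B$ by a formal change of spacetime coordinates that preserves time orientation and is the identity at $t=0$. I call a theory \emph{causal} if any two regular states that have the same York time and coincide on an open set $B$ have histories that agree in $B$.

This requirement mentions no light cone and no value of a speed. For smooth solutions it is met whenever events outside $B$ need some positive time to affect the geometry around an interior point of $B$.

I will need two consequences of agreement. Let $\delta$ denote the difference between two histories, labelled $+$ and $-$, and suppose that
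\begin{equation}\label{eq:close}
 \delta N=\nu\,t^k+\cO(t^{k+1}),\qquad \delta g=\cO(t^{k+1}).
\end{equation}
The Gaussian coordinates $(\theta,y^a)$ based on the initial slice solve
\[
 \dot\theta=N\sqrt{1+|\nabla\theta|^2},\qquad \dot\theta\,\dot y^a=N^2\,\nabla\theta\cdot\nabla y^a,\qquad (\theta,y^a)\big|_{t=0}=(0,x^a).
\]
Since $\nabla\theta=\cO(t)$, we find $\delta\theta=\nu t^{k+1}/(k+1)+\cO(t^{k+2})$ and $\delta y^a=\cO(t^{k+2})$. If the histories agree in $B$, the isometry $\Phi$ with $\Phi^*\mathbf g_-=\mathbf g_+$ matches these coordinates. Therefore
\[
 \Phi^0=t+\frac{\nu\,t^{k+1}}{(k+1)N}+\cO(t^{k+2}),\qquad \Phi^a=x^a+\cO(t^{k+2}).
\]
The spatial components of $\Phi^*\mathbf g_-=\mathbf g_+$ give $\delta g=2\nu\cK\,t^{k+1}/(k+1)+\cO(t^{k+2})$, so the terms of order $t^k$ cancel in $\delta\cK$. Moreover, $\Phi$ matches the events, the unit normals $n$ and the vectors $\partial_a$ up to $\cO(t^{k+1})$. The curvature components $\mathbf R_{anbn}$ thus coincide to this order. By the Ricci equation,
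\begin{equation}\label{eq:E}
 E_{ab}:=N^{-1}\big(\dot\cK_{ab}-\nabla_a\nabla_bN\big)=\cK_{ac}\cK^c{}_b-\mathbf R_{anbn}.
\end{equation}
We conclude that (\ref{eq:close}) and agreement in $B$ imply
\begin{equation}\label{eq:agree}
 \delta\cK=\cO(t^{k+1}),\qquad \delta E=\cO(t^{k+1})\qquad\text{on }B .
\end{equation}

\section{Instantaneous signals}\label{sec:signals}

A sender cannot create energy or momentum, but she can change the stress of her equipment. This is the situation of Tolman's paradox \cite{MP}, and I use it to build a transmitter. In this section $A$ and $B$ are disjoint nonempty open subsets of $\Sigma$, the laboratories of the sender and the receiver.

\subsection{A transmitter}

I call a state \emph{ready in $A$} if $T=\chi=p_\chi=0$ on $\Sigma$, and if $p_T>0$ and $\partial_aX^i$ has rank three throughout $A$. Ready states have a \emph{completion property}. Make any small change of $g$, the trace-free $\sigma$, $\phi$, $\varpi_I$ and $X$ with compact support in $A$. The constraints can then be restored on the same support. The momentum constraint is linear in the $\varpi_{X^i}$ with a coefficient matrix of rank three, so it is solved by their smallest correction. One then solves $S=0$ for $p_T>0$. Both steps depend smoothly on the change. If $A=\Sigma$, one may vary $\tau$ as well.

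Let $z$ be regular and ready in $A$, and let $f\in C_c^\infty(A)$ be small. I store one bit in the register by defining states $z_\pm[f]$ through
\begin{equation}
 \chi=\pm f,\qquad p_T^2\to p_T^2-|\nabla f|^2 .
\end{equation}
Both are regular states. They differ only in the sign of $\chi$, inside $A$. I say that $z$ \emph{signals from $A$ to $B$} if every neighborhood of $z$ contains a pair $z'_\pm[f]$ whose histories do not agree in $B$, where $z'$ is ready in $A$ and equals $z$ outside $A$. This cannot happen in a causal theory.

To compare the two histories, I reverse the sign of $(\chi,\varpi_\chi)$ in the second. They then have identical initial data and opposite couplings $\pm\lambda$. The apparatus contributes to $P$ the multiplication operator
\begin{equation}\label{eq:Papp}
 P_{\rm app}=\frac34\sum_\psi p_\psi^2-\frac14\sum_\psi|\nabla\psi|^2-\frac32\lambda\chi T^k .
\end{equation}
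Because $T=Np_Tt+\cO(t^2)$, the coupling enters the equations at order $t^k$ or higher, except for the term $-k\lambda N\sqrt g\,\chi T^{k-1}$ in $\dot\varpi_T$. Induction on the order gives $\delta z=\cO(t^k)$. Inserting this into the equations once more shows that all canonical variables other than $\varpi_T$ differ by $\cO(t^{k+1})$, while
\[
 p_T\,\delta p_T=-2\lambda f\,(Np_T)^k\,t^k+\cO(t^{k+1})\quad\text{on }A,\qquad \delta p_T=\cO(t^{k+1})\quad\text{outside }A.
\]
It follows that $\delta\cD=\cO(t^{k+1})$ and, by (\ref{eq:Papp}), that
\begin{equation}\label{eq:q}
 \delta P=q\,t^k+\cO(t^{k+1}),\qquad q=-6\lambda f\,(Np_T)^k .
\end{equation}
Thus (\ref{eq:close}) holds, and $\delta\rho=r\,t^k+\cO(t^{k+1})$. Equations (\ref{eq:lapse}) and (\ref{eq:rho}) give
\begin{equation}\label{eq:response}
 P^*\nu=-qN,\qquad Pr=\cD\nu-q\rho .
\end{equation}

Notice that $g$, $\pi$, $N$, $\rho$ and their first $k-1$ time derivatives are initially the same on all of $\Sigma$. The bit is therefore not already present in these data at the receiver, in the way that a charge is present in its Coulomb field.

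\subsection{Conditions for silence}

Suppose that $z$ does not signal from $A$ to $B$. Then (\ref{eq:agree}) holds for all small $f$, and by (\ref{eq:K}) its first part says
\begin{equation}\label{eq:silent}
 r=w\,\nu\qquad\text{on }B .
\end{equation}
Replace $f$ by $\varepsilon f$, divide by $\varepsilon$ and let $\varepsilon\to0$. Since $Np_T>0$ in $A$, we obtain (\ref{eq:silent}) for the solution of (\ref{eq:response}) with \emph{arbitrary} $q\in C_c^\infty(A)$ and with all coefficients evaluated at $z$.

To turn this into a local statement I use Aronszajn's theorem \cite{Aron}: a solution of a linear homogeneous second order elliptic equation with smooth real coefficients on a connected manifold vanishes identically if it vanishes on a nonempty open set. The following argument is the standard duality behind Runge approximation \cite{Lax}.

Let $L$ be a differential operator, and consider the distribution $c(j)=(L\,P^{*-1}j)(x)$. It satisfies $c(P^*u)=(Lu)(x)$, so $Pc=0$ on the connected set $\Sigma\setminus\{x\}$, where $c$ is smooth by elliptic regularity. If $c$ vanishes on a nonempty open set, it is supported at $x$ and is thus a finite sum of derivatives at $x$. This proves:

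\begin{lemma}
Let $U$ be a nonempty open set with $x\notin U$. If $(Lu)(x)=0$ whenever $P^*u\in C_c^\infty(U)$, then there is a differential operator $C$ at $x$ such that $(Lu)(x)=(CP^*u)(x)$ for all $u$.
\end{lemma}

\subsection{Every defect can be used to signal}

I continue to assume that $z$ does not signal from $A$ to $B$, and show in three steps that $w$ and $\cD$ vanish on $A$.

The first step is a factorization. Choose any $\nu\in C_c^\infty(A)$ and put $q=-P^*\nu/N$. Then $Pr=\cD\nu+wP^*\nu$, and (\ref{eq:silent}) gives $r=0$ on $B$. For every $u$ with $P^*u\in C_c^\infty(B)$,
\[
 0=\int_\Sigma r\,P^*u\,dv=\int_\Sigma\nu\,\big(P(wu)-\cD u\big)\,dv .
\]
Since $\nu$ is arbitrary, the Lemma applies at every point of $A$ and yields
\begin{equation}\label{eq:factor}
 P\circ w-\cD=C\circ P^*,\qquad C1=0\qquad\text{on }A .
\end{equation}
The second equation follows by applying the first to $N$ and using (\ref{eq:lapse}) and (\ref{eq:rho}). The formula $C=(P\circ w-\cD)P^{*-1}$ shows that the coefficients of $C$ are smooth and depend smoothly on the state.

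The second step is to vary the rods. Fix $x\in A$ and a rod, say $X^1$, with $\nabla X^1(x)\neq0$. Replace it by $X^1+sb$ with $b\in C_c^\infty(A)$ and use the completion property. For small $s$ the resulting states do not signal either, so (\ref{eq:factor}) holds for them. The defect and $h_{\rm app}$ are independent of $s$. Since $P_{\rm app}=\frac32h_{\rm app}/\sqrt g-\sum|\nabla\psi|^2$ at $T=0$, the derivative of $P$ at $s=0$ is multiplication by $\mu=-2\nabla X^1\cdot\nabla b$. By integrating along $\nabla X^1$, we can make $\mu$ equal to any prescribed function near $x$. With a prime for the derivative at $s=0$,
\begin{equation}\label{eq:varied}
 \mu w+P\circ w'=C'\circ P^*+C\circ\mu,\qquad C'1=0 .
\end{equation}

The third step bounds the order of $C$. Choose coordinates centered at $x$ in which the principal part of $P$ at $x$ is a multiple of the flat Laplacian. Let $u_2$ be a harmonic homogeneous quadratic polynomial. The flat Laplacian maps homogeneous polynomials onto those of two degrees less. We can therefore add terms of higher degree to $u_2$ and obtain a function $u$ for which $P^*u$ vanishes at $x$ to any desired order. Applying (\ref{eq:varied}) to $u$ at $x$ leaves
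\[
 C(\mu u)(x)=0 .
\]
Suppose that $C$ has order $n\geq3$ at $x$, and take $\mu$ homogeneous of degree $n-2$. Then the top order part of $C$ annihilates all products $\mu u_2$. These products span the homogeneous polynomials of degree $n$, because every monomial of that degree is divisible, for some $i\neq j$, by $x_ix_j$ or by $x_i^3=x_i(x_i^2-x_j^2)+x_j(x_ix_j)$. This is a contradiction.

So $C$ has order at most two on $A$, and $\cD$ has order at most four by (\ref{eq:factor}). Since $\cD^*=-\cD$, its fourth order symbol vanishes. Hence $C$ has order at most one. Now (\ref{eq:varied}) shows that $C'$ has order zero, so $C'1=0$ gives $C'=0$. The second order terms of (\ref{eq:varied}) then give $w'=0$. What remains is $C\circ\mu=\mu w$, and $\mu=1$ near $x$ shows that $C$ is multiplication by $w$. Finally $C1=0$ gives $w=0$ and $C=0$, and (\ref{eq:factor}) gives $\cD=0$. We have proved:

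\begin{theorem}\label{thm:signal}
Let $z$ be a regular state that is ready in $A$. If $\cD$ or $w$ does not vanish identically on $A$, then $z$ signals from $A$ to every nonempty open set disjoint from $A$.
\end{theorem}

The receiver may be arbitrarily far away, in a region that contains none of the matter responsible for the defect.

\section{General relativity from causality}\label{sec:GR}

I now assume that no regular ready state signals, and determine $F$ and $h$. I then prove the converse.

\subsection{The lapse must be unobservable}

There is a regular state that is ready on all of $\Sigma$. To construct it, start from assumption 4, put $p_T=\varepsilon$, and let $X$ be $\varepsilon$ times an immersion of $\Sigma$ into $\mathbb R^6$. This adds no momentum density. For small $\varepsilon$, solving the Lichnerowicz--York equation gives the required state.

Theorem \ref{thm:signal}, applied to small balls, shows that $\cD=0$ at this state and at all nearby ready states. Recall that $\cD$ does not contain the apparatus. By the completion property it therefore vanishes for all nearby $(\tau,g,\sigma,\phi,\varpi_I)$ with trace-free $\sigma$, without any further constraint. Histories keep $\sigma$ trace-free. So $\cD$, and with it $\rho$, vanishes to all orders along every history that starts nearby.

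Along these histories $\cK=K$, and (\ref{eq:E}) becomes $E_{ab}=N^{-1}\mathcal E_{ab}N$, where
\begin{equation}
 \mathcal E_{ab}\,u:=\{K_{ab},S(u)\}-\nabla_a\nabla_bu .
\end{equation}
This operator has order at most two, and its coefficients are local functions of $z$. Now use the transmitter again, with disjoint balls $A$ and $B$. The coefficients of $\mathcal E$ differ by $\cO(t^{k+1})$ on $B$, so the second part of (\ref{eq:agree}) gives
\[
 (\mathcal E_{ab}-E_{ab})\,\nu=0\qquad\text{on }B .
\]
By the limit of small $f$ taken before, this holds at the ready state itself whenever $P^*\nu\in C_c^\infty(A)$. At a point $y\in B$ the Lemma gives $\mathcal E_{ab}-E_{ab}=c_{ab}P^*$. The $c_{ab}$ are numbers, because the left side has order at most two. That side annihilates $N$, while $P^*N=\frac32$, so $c_{ab}=0$. We thus find that
\begin{equation}\label{eq:key}
 \{K_{ab},S(u)\}-\nabla_a\nabla_bu\quad\text{contains no derivatives of }u .
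\end{equation}
The completion property lets us vary the metric, the matter fields, their derivatives and all six components of $p$ at $y$ independently in an open set. By assumption 1 we may take $F_{pp}$ to be invertible on this set.

\subsection{Universal coupling}

The apparatus contributes no derivatives of $u$ to (\ref{eq:key}), and the contribution of $F$ does not depend on matter. The remaining contribution is $-\frac1{2\sqrt g}F_{pp}$ applied to
\[
 \frac{\delta h(u)}{\delta g_{ab}}=u\,\frac{\partial h}{\partial g_{ab}}-\partial_c\Big(u\,\frac{\partial h}{\partial g_{ab,c}}\Big)+\partial_c\partial_d\Big(u\,\frac{\partial h}{\partial g_{ab,cd}}\Big).
\]
The second derivatives of $u$ show that $\partial h/\partial g_{ab,cd}$ is independent of the matter variables on an open set. By analyticity its derivatives with respect to them vanish everywhere. Since it is zero for vanishing matter, it is identically zero. The first derivatives of $u$ then give $\partial h/\partial g_{ab,c}=0$ in the same way. Thus \emph{$h$ contains no derivatives of the metric}.

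Consequently the cross terms between $F$ and $h$ cancel in (\ref{eq:defect}), and $\cD$ is the sum of a gravitational part and a matter part. The sum vanishes on an open set, so the matter part is independent of the matter variables there. It is zero for vanishing matter\footnote{This matter part is $\{h(u),h(v)\}-H_{\rm m}(u\nabla v-v\nabla u)$. At vanishing matter only the linear terms of $h$ contribute. Since they are covariant and contain no derivatives of $g$, they consist of metric traces of the variables and divergences of vector densities formed algebraically from them. Their bracket involves at most one derivative of each smearing. Antisymmetry and covariance then leave only $\int J^a(u\partial_av-v\partial_au)\,dv$, with $J^a$ built from $g$ and its first derivatives. Such a vector vanishes, as normal coordinates show.} and hence, by analyticity, identically zero. With $H_{\rm m}$ the part of $H$ that acts on $(\phi,\varpi_I)$, this says
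\begin{equation}\label{eq:DS}
 \{h(u),h(v)\}=H_{\rm m}(u\nabla v-v\nabla u).
\end{equation}
This is the Dirac--Schwinger condition \cite{Dirac,Schwinger}, with the metric and the unit of speed that the apparatus experiences.

\subsection{The gravitational Hamiltonian}

For symmetric tensors in an orthonormal frame, I define
\[
 (Y\times Z)^{ab}=\tfrac12\,\epsilon^{acd}\epsilon^{bef}\,Y_{ce}Z_{df}.
\]
The contraction $(Y\times Z)\cdot W$ is symmetric in all three arguments, and $Y\times g=\frac12(g\tr Y-Y)$. Under $\delta g=uZ$, the second derivatives of $u$ enter the variation of the Einstein tensor as $\nabla\nabla u\times Z$. Put $M=-\partial F/\partial G$ and $Y=\nabla\nabla u$. The part of the flow of $S(u)$ that contains $Y$ is then the following vector field $\partial_Y$ on the space of pairs $(p,G)$:
\begin{equation}\label{eq:flow}
 \partial_YG=2\,Y\times K,\qquad \partial_Yp=Y\times M .
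\end{equation}
Condition (\ref{eq:key}) gives $\partial_YK=Y$ for every $Y$. Hence $\Gamma:=G-K\times K$ satisfies $\partial_Y\Gamma=0$. Since $F_{pp}$ is invertible, $(K,\Gamma)$ are local coordinates, in which $\partial_Y$ is the constant vector field $Y\cdot\partial/\partial K$. These vector fields commute, so
\begin{equation}\label{eq:commute}
 Y\times\partial_ZM=Z\times\partial_YM .
\end{equation}

I first show that this forces the linear map $Y\mapsto\partial_YM$ to be a multiple of the identity. For vectors $a,b,n$ take $Y=a\otimes a$, $W=a\otimes b+b\otimes a$ and $Z=n\otimes n$. Then $Y\times W=0$. Contracting (\ref{eq:commute}) with $W$ gives
\[
 (\partial_YM)(n\wedge a,\,n\wedge b)=0 ,
\]
where $\wedge$ is the vector product. Every vector orthogonal to $a\neq0$ has the form $n\wedge a$, and multiples of $a$ may be added to $n$. If $n\wedge a\ne0$, the vectors $n\wedge b$ obtained in this way span $\mathbb R^3$. So $\partial_YM$ annihilates $a^\perp$ and is a multiple of $a\otimes a$. The multiple is an eigenvalue that depends continuously on $a$, so it is constant. As the $a\otimes a$ span all symmetric tensors, $\partial_YM=2\gamma Y$ for some function $\gamma$.

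Commuting two derivatives of $M$ gives $(\partial_Z\gamma)Y=(\partial_Y\gamma)Z$, so $\gamma$ depends only on $\Gamma$. Integration in $K$, using (\ref{eq:flow}), yields
\[
 M=2\gamma K+M_0(\Gamma),\qquad p=\gamma\,K\times K+K\times M_0+p_0(\Gamma).
\]
From $dF=2K\cdot dp-M\cdot dG$ we obtain
\[
 d(2p\cdot K-F)=2(p+K\times M)\cdot dK+M\cdot d\Gamma .
\]
Equality of the mixed derivatives requires
\[
 \frac{\partial}{\partial\Gamma}\big(3\gamma\,K\times K+2\,K\times M_0+p_0\big)=\gamma\,\mathrm{id}.
\]
Comparing powers of $K$, we see that $\gamma$ and $M_0$ are constant and that $p_0=\gamma\Gamma+p_1$ with constant $p_1$. Thus $p=\gamma G+K\times M_0+p_1$. Covariance under infinitesimal rotations forces $M_0=-2\beta g$ and $p_1=\alpha g$, that is
\begin{equation}\label{eq:ptilde}
 \tilde p:=p-\alpha g-\gamma G=\beta\,(K-g\tr K).
\end{equation}
Here $\beta\neq0$, since $p$ and $G$ are independent. Finally $dF=2K\cdot d\tilde p-\beta\,dR$ integrates to
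\begin{equation}\label{eq:F}
 F=\frac1\beta\Big(\tilde p\cdot\tilde p-\frac12(\tr\tilde p)^2\Big)-\beta\,(R-2\Lambda),
\end{equation}
with a constant $\Lambda$. By analyticity this holds on the entire domain of $F$.

The replacement $p\to\tilde p$ subtracts from $\pi^{ab}$ the functional derivative of $\int(2\alpha-\gamma R)\,dv$. It is therefore canonical, and it preserves $g$ and $H$. This type of ambiguity is familiar from \cite{HKT}, and the $\alpha$-term also appears in \cite{Gomes}. Its only effect is to turn the slicing condition into $4\beta\tr K+\gamma R=6\alpha-3\tau$.

\subsection{The converse and the classification}

Assume now (\ref{eq:F}) and (\ref{eq:DS}), with $h$ free of metric derivatives. In terms of $\tilde p$, the gravitational part of $S$ is the ADM constraint, so $\cD=0$ identically and $\rho=0$. Equation (\ref{eq:eom}) and the constraints are then the ADM form of
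\begin{equation}\label{eq:Einstein}
 2\beta\,(\mathbf G_{\mu\nu}+\Lambda\,\mathbf g_{\mu\nu})=\mathbf T_{\mu\nu},
\end{equation}
where $\mathbf T$ consists of the energy, momentum and stress of $h+h_{\rm app}$.

Causality follows from Teitelboim's path independence argument \cite{Teit}, which in the present setting runs as follows. Let two regular states coincide on $B$, and interpolate linearly between their lapses by $N_s$, $0\le s\le1$. Write $\mathcal V_u(z)=\{z,S(u)\}$, and let $z_s$ be the formal solution on $B$ of the local equation $\dot z=\mathcal V_{N_s}(z)$ with the common initial data. It satisfies $S=H=0$, since these constraints close. Define a function $\epsilon$ and a vector field $\eta$, both vanishing at $t=0$, by
\begin{equation}\label{eq:transport}
 \dot\epsilon+\eta\cdot\nabla N_s=\partial_sN_s,\qquad \dot\eta=N_s\nabla\epsilon-\epsilon\nabla N_s .
\end{equation}
For $\zeta=\mathcal V_\epsilon(z_s)+\Lie_\eta z_s$, the Jacobi identity, (\ref{eq:defect}) and spatial covariance give
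\[
 \dot\zeta=D\mathcal V_{N_s}\,\zeta+\mathcal V_{\dot\epsilon+\eta\cdot\nabla N_s}+\Lie_{\dot\eta+\epsilon\nabla N_s-N_s\nabla\epsilon}\,z_s=D\mathcal V_{N_s}\,\zeta+\mathcal V_{\partial_sN_s},
\]
where $D$ denotes linearization in $z$. The derivative $\partial_sz_s$ solves the same equation with the same vanishing initial value, so $\partial_sz_s=\zeta$. In particular $\partial_sg=2\epsilon K+\Lie_\eta g$. This equation and (\ref{eq:transport}) are the components of
\[
 \partial_s\mathbf g_s=\Lie_{\epsilon n+\eta}\,\mathbf g_s .
\]
The vector field $\epsilon n+\eta$ vanishes at $t=0$. Its flow in $s$ can thus be integrated order by order in $t$, and it provides the isometry required for agreement in $B$. This completes the proof of the main result.

\begin{theorem}\label{thm:main}
For a shape dynamics that satisfies assumptions 1--4, the following are equivalent.
\begin{enumerate}
\item[(a)] The theory is causal.
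\item[(b)] No regular ready state signals from one region to another.
\item[(c)] $F$ has the form (\ref{eq:F}), with $\tilde p=p-\alpha g-\gamma G$ and constants $\alpha,\gamma,\Lambda$ and $\beta\ne0$. The matter density $h$ contains no derivatives of the metric and satisfies (\ref{eq:DS}).
\end{enumerate}
In this case the experienced geometry (\ref{eq:metric}) of every regular solution satisfies Einstein's equations (\ref{eq:Einstein}), with the backreaction of all clocks and rods included.
\end{theorem}

\subsection{Local Lorentz invariance}

Condition (\ref{eq:DS}) is a local identity, so it also holds on flat $\mathbb R^3$. There it gives $\{h(1),h(x^a)\}=H_{\rm m}(\partial_a)$ and $\{h(x^a),h(x^b)\}=H_{\rm m}(x^a\partial_b-x^b\partial_a)$. Together with translations and rotations, these generators form the Poincar\'e algebra of the full interacting matter theory, with a single invariant speed.

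The content of (\ref{eq:DS}) is explicit for scalar fields with $h=\sqrt g\,e(\phi^I,u^I_a,p_I)$, where $u^I_a=\partial_a\phi^I$ and $p_I=\varpi_I/\sqrt g$. It reads
\begin{equation}\label{eq:flux}
 \frac{\partial e}{\partial p_I}\,\frac{\partial e}{\partial u^I_a}=p_I\,u^{Ia}.
\end{equation}
If the Legendre transform $\ell=p_Iv^I-e$ with $v^I=\partial e/\partial p_I$ exists, this becomes
\[
 v^I\frac{\partial\ell}{\partial u^I_a}+u^{Ia}\frac{\partial\ell}{\partial v^I}=0 ,
\]
which is the invariance of the Lagrangian under the local boosts of $\mathbf g$. For example, $e=\frac12\sum_I(p_I^2+c_I^2|\nabla\phi^I|^2)+U(\phi)$ is allowed only if every $c_I^2=1$. This is the universality postulated in \cite{Kos}. A dispersive term $\sqrt g\,(\Delta\phi)^2$ is excluded too, since it contains derivatives of the metric.

Theorem \ref{thm:main} also shows that the postulate of \cite{Kos} does not suffice. Add $|\nabla\phi|^4$ to the energy density of a free scalar with unit speed. Weak fluctuations around $\phi=0$ still experience (\ref{eq:metric}). Nevertheless (\ref{eq:flux}) fails, so this theory transmits instantaneous signals.

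\subsection{Limitations}

Causality was defined through Taylor series in time. This is enough to exclude a theory: if (c) fails, then either some regular state has no smooth evolution, or two smooth solutions exhibit an instantaneous signal. In the other direction, (c) does not by itself guarantee well-posedness or subluminal propagation on every matter background. These need the same hyperbolicity conditions as in GR. The sign of Newton's constant $1/(16\pi\beta)$ is not determined.

The family (\ref{eq:S}) presupposes the scalar apparatus. It omits fermions, charged and non-abelian gauge fields, more than two derivatives of the metric, and matter densities that contain $\pi^{ab}$, such as those of covariant nonminimal couplings. I make no claim about these cases or about the quantum theory.

\section{Conclusions}

The existence of an experienced spacetime places almost no restriction on shape dynamics: scalar clocks and rods of finite strength experience the metric (\ref{eq:metric}) in every theory of the family (\ref{eq:S}). The restriction arises when one asks whether this geometry can be influenced at a distance. A sender who controls only the stress in her own laboratory can probe the elliptic equations of the theory, and unique continuation prevents the response from vanishing in any distant region unless local identities hold.

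These identities determine the gravitational Hamiltonian and the form of its coupling to matter. The closure of the scalar constraints, Einstein's equations and the Lorentz invariance of matter all follow. Within this family, the absence of instantaneous signals is thus a construction principle for shape dynamics, and it replaces both the use of GR and the postulate of universality in the derivation of the experienced spacetime.

\end{document}
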